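\documentclass[amsmath]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Variance and distribution of the shell excitation energy in double--$\beta$ decay\\
with electron correlations: exact asymptotics for heavy atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variance of the energy left in the electron shell by double--$\beta$ decay has so far been
calculated with a single Slater determinant or estimated in statistical models. We treat it for
the exact, fully correlated ground state of a non-relativistic neutral atom. In the sudden
approximation we prove that the variance equals $4\kappa Z^2+O(Z^{2-c})$ in atomic units, with
$c>0$. The constant $\kappa$ is given by an explicit series and lies between $2.34$ and $2.87$.
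The Hartree--Fock ground state obeys the same law. Exchange therefore enters the leading term,
while the total effect of correlations is of lower order. We also prove that the probability of an
excitation energy above $xZ^2$, multiplied by $Z^2$, has a limit for every $x>0$, and we find this
limit explicitly. It determines, without fitted parameters, the part of the $\beta$-electron line
shape that is responsible for the variance.
\end{abstract}

\maketitle

\section{Introduction}

Neutrinoless double--$\beta$ ($0\nu2\beta$) decay would show that lepton number is violated and
that neutrinos have a Majorana mass \cite{Schechter}. It is sought as a line in the summed energy
of the two $\beta$ electrons. The line has an intrinsic shape, because the abrupt increase of the
nuclear charge leaves a random energy $\epsilon$ in the electron shell. A calorimeter recovers
this energy \cite{Detwiler}, but it is missing from the energy of the $\beta$ electrons themselves.

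Inner-shell ionization in $\beta$ decay was calculated with independent hydrogen-like electrons
by Feinberg, Migdal and Levinger \cite{Feinberg,Migdal,Levinger}. For double--$\beta$ decay, the
average $\mathcal C$ and the variance $\mathcal D$ of $\epsilon$ were estimated in
Refs.~\cite{KTKa,KTKb}. It was noticed there that the computed $\mathcal D$ grows roughly as $Z^2$,
and the growth was attributed to the K shell. Tyrin and Krivoruchenko \cite{TK} derived the
exchange contribution to $\mathcal D$ for one Slater determinant and evaluated it for eleven
isotopes. They modeled the line by a beta--distribution fitted to $\mathcal C$ and $\mathcal D$.

The accuracy of the one-determinant result has remained unknown. The variance is the difference
of two quantities of order $Z^{8/3}$, so a relative error $Z^{-2/3}$ in the pair density could
change its leading term. Rigorous results on heavy atoms control the energy \cite{Bach,GS} and
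the one-particle density \cite{LS,ILS} (see \cite{FMS} for a review). Variances of one-particle
observables have been studied for free fermions in smooth potentials \cite{DL}. None of these
results determines $\mathcal D$.

Here we remove the one-determinant approximation. Sections II.A--II.C prepare the estimates. The
law $\mathcal D=4\kappa Z^2+O(Z^{2-c})$ for the exact ground state is obtained in Section II.D,
Eq.~(\ref{main}). The limiting distribution of $\epsilon$ is obtained in Section II.E,
Eq.~(\ref{tail}). In Section III both are reduced to explicit formulas and compared with
Ref.~\cite{TK}.

\section{Excitation energy of a correlated electron shell}
\renewcommand{\theequation}{II.\arabic{equation}}
\setcounter{equation}{0}

As in Ref.~\cite{TK}, the change of the nuclear charge is regarded as instantaneous and atomic
units are used. The electrons are non-relativistic and the nucleus is a fixed point charge. No
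further approximation is made.

Throughout, $Z$ is large. The notation $A\lesssim B$ means $A\le CB$ with a constant independent of
$Z$, of the state and of the running parameters. The operator, trace and Hilbert--Schmidt norms are
$\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Traces include spin, and $\one(\ldots)$ denotes an
indicator function or a spectral projector.

\subsection{Hamiltonian and basic inequalities}

The Hamiltonian of $N$ electrons is
\begin{equation}
H_{Z,N}=T-ZV+W,\qquad T=\sum_i\frac{\mathbf p_i^2}{2},\quad V=\sum_i\frac1{r_i},\quad
W=\sum_{i<j}\frac{1}{|\mathbf x_i-\mathbf x_j|},
\end{equation}
and its lowest energy is $E_{Z,N}$. Let $\Psi$ be any ground state of $H_{Z,Z}$. The distribution
$w(d\epsilon)$ of the excitation energy is the spectral measure of $H_{Z+2,Z}-E_{Z+2,Z}$ in $\Psi$.
Since $H_{Z+2,Z}=H_{Z,Z}-2V$,
\begin{equation}\label{D}
\mathcal D=4\Var V=4\left(\langle V^2\rangle-\langle V\rangle^2\right).
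\end{equation}
We denote by $\gamma$ the one-particle density matrix of $\Psi$, with $0\le\gamma\le1$ and
$\Tr\gamma=Z$, and by $\rho$ its density. For a determinant, Eq.~(\ref{D}) becomes
$\mathcal D/4=\Tr\gamma r^{-2}-\Tr\gamma r^{-1}\gamma r^{-1}$, which is the formula of
Ref.~\cite{TK}.

Let $E_{\rm HF}\le0$ be the lowest energy of a determinant. Up to the end of Section II.D we take
Eq.~(\ref{D}) as the definition of $\mathcal D$ and assume only that, for some fixed $\delta>0$,
\begin{equation}\label{adm}
\langle\Psi|H_{Z,Z}|\Psi\rangle\le E_{\rm HF}+Z^{5/3-\delta}.
\end{equation}
This covers the exact ground states, the Hartree--Fock ground states, and all multiconfiguration
states with energies between the two.

We use the Hardy inequality $r^{-2}\le4\mathbf p^2$ and the Lieb--Thirring inequality
$\int\rho^{5/3}\lesssim\Tr\gamma\mathbf p^2$, valid for $0\le\gamma\le1$ \cite{LT}. Filling
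hydrogen-like levels gives $T-\zeta V\ge-C\zeta^2N^{1/3}$ for all $\zeta>0$. Hence
$\langle V\rangle^2\lesssim N^{1/3}\langle T\rangle$ in every normalized state.

Apply the last bound to the pieces $\theta(\ln V-k)\Psi$, where $\theta$ is smooth, supported in
$[-1,1]$, and $\sum_{k\in\mathbb Z}\theta^2(t-k)=1$. On each piece $V$ varies by a bounded factor.
The localization adds to $T$ at most $C|\nabla\ln V|^2\le C\sum_ir_i^{-2}\lesssim T$. Summing over
$k$, we get the operator inequality
\begin{equation}\label{V2}
V^2\lesssim N^{1/3}T .
\end{equation}
Together with Eq.~(\ref{adm}) this gives
\begin{equation}\label{apriori}
\langle T\rangle+\int\rho^{5/3}\lesssim Z^{7/3},\qquad \|V\Psi\|\lesssim Z^{4/3}.
\end{equation}
The ground state of the daughter ion obeys the same bounds. Using it as a trial state for
$H_{Z,Z}$, we find for the exact parent state
$0\le\mathcal C\le E_{Z,Z}-E_{Z+2,Z}\lesssim Z^{4/3}$.

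For a one-particle operator $K$ we write $\hat K=\sum_iK_i$. If $K=GG'^\dagger$, then
$\hat K=\sum_\alpha a^\dagger(Ge_\alpha)a(G'e_\alpha)$, where $\{e_\alpha\}$ is an orthonormal
basis. The fermionic operators satisfy $\|a(u)\|=\|u\|$. Therefore $\|\hat K\|\le\|K\|_1$ and, by
the Schwarz inequality,
\begin{align}
\|\hat K\Psi\|^2&\le\min\left\{\|G\|_2^2\,\Tr G'^\dagger\gamma G',\ Z\Tr\gamma K^\dagger K\right\},
\label{particle}\\
\|(\hat K-\Tr K)\Psi\|^2&\le\|G'\|_2^2\,\Tr G^\dagger(1-\gamma)G .\label{hole}
\end{align}
The second entry in Eq.~(\ref{particle}) is the triangle inequality for $\sum_iK_i\Psi$.
Equation (\ref{hole}) follows after anticommuting $a^\dagger$ and $a$.

\subsection{Self-consistent field near the Fermi level}

As a reference we take a minimizer $\gamma_0$ of the Hartree--Fock functional without exchange,
under the conditions $0\le\gamma_0\le1$ and $\Tr\gamma_0=Z$. It exists and its density $\rho_0$ is
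spherically symmetric \cite{Solovej}. There is a Fermi energy $\mu\le0$ such that
$\one(h<0)\le\gamma_0\le\one(h\le0)$, where
\begin{equation}
h=\frac{\mathbf p^2}2-\Phi(r)-\mu\equiv\frac{\mathbf p^2}2-\frac Zr+b(r),\qquad
\Phi(r)=\frac Zr-\int\frac{\rho_0(\mathbf y)\,d\mathbf y}{|\mathbf x-\mathbf y|}.
\end{equation}
As in Eq.~(\ref{apriori}), $\Tr\gamma_0\mathbf p^2+\int\rho_0^{5/3}\lesssim Z^{7/3}$ and
$\int\rho_0/r\lesssim Z^{4/3}$. Comparison with the unscreened levels gives
$|\mu|\lesssim Z^{4/3}$. Newton's theorem and the Hardy inequality then yield
\begin{equation}\label{b}
0\le b\lesssim Z^{4/3},\qquad b'\le0,\qquad -Z/r^2\le\Phi'\le0,\qquad
h\ge-Z^2/2,\qquad r^{-2}\le4\mathbf p^2\lesssim|h|+Z^2 .
\end{equation}
We introduce the projectors
\[
P=\one(h<0),\qquad \bar P=1-P,\qquad P_-=\one(h<-Z),\qquad \Pi_e=\one(|h|\le e).
\]
Three counting estimates for $h$ are needed.

\emph{States in a ball.} Let $g=\one(h\le e)$ with $0<e\le2Z^2$, and let $n(R)=\Tr g\one(r<R)$. A
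normalized $u$ in the range of $g$ has $\|\mathbf p^2u\|\lesssim Z^2$, so $|u|^2\lesssim Z^3$ by the
Sobolev inequality. For each spin, the density of a projector is the supremum of $|u(\mathbf x)|^2$
over such $u$. The density of $g$ is thus $\lesssim Z^3$.

Take a smooth cutoff $\theta$ equal to one for $r<R$ and zero for $r>2R$. The localization formula
gives $\Tr\theta g\theta h\le(e+CR^{-2})n(2R)$. The Lieb--Thirring inequality for $\theta g\theta$
and the H\"older inequality turn this into
\[
n(R)^{5/3}\lesssim(ZR)^{5/2}+(1+eR^2)\,n(2R).
\]
For $ZR\ge1$ the ratio $y(R)=n(R)/(ZR+eR^2)^{3/2}$ therefore obeys $y(R)^{5/3}\lesssim1+y(2R)$. Its
supremum is finite by the density bound, and is then $\lesssim1$. For $ZR<1$ the density bound
suffices. We obtain the first of the estimates
\begin{equation}\label{ball}
n(R)\lesssim(ZR+eR^2)^{3/2},\qquad \Tr Pr^{-2}\one(r>R)\lesssim Z^{3/2}R^{-1/2},\qquad
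\Tr Pr^{-2}\lesssim Z^2 .
\end{equation}
The other two follow on letting $e\to0$ and summing over dyadic shells, with the density bound
used for $r<1/Z$.

\emph{States in an energy window.} Let $Z\le e\le2Z^2$ and $R=c_0\min(Z^{-1/3},Z/e)$. The constant
$c_0$ is chosen so that $e+b\le Z/(4r)$ for $r\le2R$. With $p_0=(Z/R)^{1/2}$ one has
$p_0R\gtrsim1$ and $p_0/R\lesssim e\lesssim p_0^2$.

In the partial wave $l$, the radial density of $\Pi_e$ is $\int_{|E|\le e}u_E^2(r)\,d\sigma_l(E)$.
Here $\sigma_l$ is the spectral measure of the radial operator $h_l$, and $u_E\sim r^{l+1}$ solves
\[
u_E''+k_E^2u_E=0,\qquad k_E^2=2(E-b+Z/r)-l(l+1)/r^2 .
\]
For $r\le2R$ the virial identity reads
\[
\frac{d}{dr}\left[r(u_E'^2+k_E^2u_E^2)-u_Eu_E'\right]=(r^2k_E^2)'\,\frac{u_E^2}{r}\ge Z\frac{u_E^2}{r}.
\]
It follows that
\begin{equation}\label{virial}
Z\int_0^R\frac{u_E^2}{r}\,dr\lesssim R\left[u_E'(R)^2+p_0^2u_E(R)^2\right].
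\end{equation}

Suppose first that $l(l+1)\le ZR$. On $[R,2R]$ we have $Z/(2r)\le k_0^2\le2Z/r$ and
$|(k_0^2)'|\lesssim Z/r^2$. For a solution of $v''+k_0^2v=0$, the quantity $v'^2+k_0^2v^2$ then
changes there by a bounded factor. The two solutions with $(v,v')=(1,0)$ and $(0,p_0)$ at $r=R$
consequently satisfy $|v|\lesssim1$ and $|v'|\lesssim p_0$.

Let $u$ be a normalized radial function in the range of $\Pi_e$. Let $\theta$ fall smoothly from one
to zero on $[R,R+\ell]$, where $\ell=\min(R,p_0/e)$ is of order $p_0/e$. Since
$(uv'-u'v)'=2v\,h_lu$, integration by parts gives
\[
|uv'-u'v|(R)=\left|\int_R^{R+\ell}\left[2\theta v\,h_lu+(2\theta'v'+\theta''v)u\right]dr\right|
\lesssim\ell^{1/2}\left(e+\frac{p_0}\ell+\frac1{\ell^2}\right)\lesssim(p_0e)^{1/2}.
\]
This bounds the functionals $u\mapsto u'(R)$ and $u\mapsto p_0u(R)$ on the range of $\Pi_e$. The sum
of their squared norms is the integral of the bracket in Eq.~(\ref{virial}) over the window. Hence
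\begin{equation}\label{channel}
\int_{|E|\le e}d\sigma_l\int_0^R\frac{u_E^2}{r}\,dr\lesssim e\,(R/Z)^{1/2}.
\end{equation}

Now let $l$ be arbitrary, and put $\alpha=3(l+1)/4$ and $r_l=(l+1)^2/(16Z)$. For $r\le\min(r_l,R)$
one has $-k_E^2\ge\alpha(\alpha-1)/r^2$. By Sturm comparison $u_E/r^\alpha$ increases there, so that
\begin{equation}\label{barrier}
\int_0^{s/4}\frac{u_E^2}{r^2}\,dr\lesssim\frac{2^{-2\alpha}}{s^2}\int_0^su_E^2\,dr,\qquad
s\le\min(r_l,R).
\end{equation}
For $l(l+1)\le ZR$ we take $s=\min(r_l,R)\gtrsim(l+1)^2/Z$. Replacing $1/r$ by $1/r^2$ in
Eq.~(\ref{channel}) then costs a factor $CZ/(l+1)^2$. The sum over these $l$, with weights
$2(2l+1)$, is $\lesssim e(ZR)^{1/2}\ln Z$.

For $l(l+1)>ZR$ we take $s=R/16$. By Eqs.~(\ref{barrier}) and (\ref{ball}), these waves together
contribute $\lesssim2^{-\sqrt{ZR}}R^{-2}(ZR)^{3/2}\lesssim e$ in the region $r<R/64$. Thus
\begin{equation}\label{window}
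\Tr\Pi_er^{-2}\one(r<R_e)\lesssim e\,(ZR_e)^{1/2}\ln Z\lesssim e\,Z^{1/3}\ln Z,\qquad
R_e=\frac{c_0}{64}\min(Z^{-1/3},Z/e).
\end{equation}

\emph{Weakly bound electrons.} Let $q(r)$ be the charge of $\rho_0$ outside the radius $r$. By
neutrality, $\Phi(r)\ge q(2r)/(2r)$. Since $h$ has at most $Z$ negative eigenvalues, testing it on
the lowest $Z+1$ Dirichlet modes of a ball gives $\Phi(r)+\mu\le CZ^{2/3}/r^2$. Hence
$q(2r)\lesssim Z^{2/3}/r+r|\mu|$.

Next apply the localization formula to $\gamma_0$, with a cutoff equal to zero for $r<s$ and one for
$r>2s$. Using $\Phi\le Z/r$, we find $|\mu|q(2s)\lesssim Z^2/s$ for $s\ge1/Z$. For $r\le s$ the two
bounds combine into $q(2s)\lesssim Z^{2/3}/r+Z(r/s)^{1/2}$. We put $\lambda=Z^{1/39}$,
$s=\lambda Z^{-1/3}$ and $r=\lambda^{1/3}Z^{-1/3}$, which gives $q(2s)\lesssim Z\lambda^{-1/3}$.

Now let $g=\gamma_0-P_-$. It is composed of eigenfunctions of $h$ with $|E|\le Z$. Write
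$\Tr g=\int d\mathbf y\Tr\theta_{\mathbf y}g\theta_{\mathbf y}$, where $\theta_{\mathbf y}$ is a
smooth packet of radius $\ell=Z^{-1/2}$ centered at $\mathbf y$, with $\int\theta_{\mathbf y}^2=1$.
The region $|\mathbf y|>3s$ contributes at most $q(2s)$. The region $|\mathbf y|<Z^{-1/3}/\lambda$
contributes $\lesssim Z\lambda^{-6/5}$ by the H\"older inequality.

In the remaining region we freeze the potential, $h_{\mathbf y}=\mathbf p^2/2-\Phi(|\mathbf y|)-\mu$.
If $hu=Eu$, then
\[
h_{\mathbf y}\theta_{\mathbf y}u=\left[E+\Phi(r)-\Phi(|\mathbf y|)\right]\theta_{\mathbf y}u
-\nabla\theta_{\mathbf y}\cdot\nabla u-\tfrac12u\,\Delta\theta_{\mathbf y}.
\]
By Eq.~(\ref{b}), the integral over this region satisfies
\[
\int d\mathbf y\,\Tr h_{\mathbf y}\theta_{\mathbf y}g\theta_{\mathbf y}h_{\mathbf y}
\lesssim Z^3+(\ell\lambda^2Z^{5/3})^2Z+\ell^{-2}Z^{7/3}+\ell^{-4}Z\lesssim\lambda^4Z^{10/3}.
\]
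Insert $1\le\one(|h_{\mathbf y}|\le e)+h_{\mathbf y}^2/e^2$ with $e=Z^{4/3}\lambda^{-4}$. Since
$g\le1$, the first term is bounded by the phase volume
$C\int d\mathbf y\,e(Z/|\mathbf y|+e)^{1/2}\lesssim Z/\lambda$. The second term is
$\lesssim\lambda^{12}Z^{2/3}=Z/\lambda$. Altogether,
\begin{equation}\label{weak}
Z-\Tr P_-\lesssim Z^{1-1/117}.
\end{equation}

\subsection{Particle--hole excitations and charge fluctuations}

The departure of $\Psi$ from the filled Fermi sea is described by
\[
\xi=\bar P\gamma\bar P+P(1-\gamma)P\ge0,\qquad \mathcal N=\Tr\xi,\qquad
\mathcal E=\Tr|h|\xi=\Tr h(\gamma-\gamma_0).
\]
To bound these quantities we follow the method of Bach \cite{Bach} and of Graf and Solovej
\cite{GS}, keeping the positive term that comes from long-range charge fluctuations. The method
rests on the formula \cite{FdL}
\begin{equation}\label{FdL}
\frac1{|\mathbf x-\mathbf y|}=\int d\omega\,X(\mathbf x)X(\mathbf y),\qquad
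d\omega=\frac{d\mathbf z\,dR}{\pi R^5},
\end{equation}
where $X$ is the indicator of the ball with center $\mathbf z$ and radius $R$. For each ball define
\[
n=\Tr X\gamma,\quad n_0=\Tr X\gamma_0,\quad n_P=\Tr XP\le n_0,\quad d=\Tr X\xi,\quad
s=\Tr PX\bar PX\le n_P,\quad t=n+n_0,
\]
and
\[
\Gamma=\langle(\hat X-n_0)^2\rangle-n+n_P-s=\langle\hat X(\hat X-1)\rangle-2nn_0+n_0^2+\Tr XPXP .
\]
Lieb's variational principle \cite{Lieb} states that $E_{\rm HF}$ does not exceed the Hartree--Fock
functional of any $0\le\gamma_0\le1$ with trace $Z$. The magnitude of its exchange term is
$\frac12\int d\omega\Tr X\gamma_0X\gamma_0\ge\frac12\int d\omega\Tr XPXP$. Also
$W=\frac12\int d\omega\,\hat X(\hat X-1)$. Equation (\ref{adm}) therefore implies
\begin{equation}\label{balance}
\mathcal E+\frac12\int d\omega\,\Gamma\le Z^{5/3-\delta}.
\end{equation}

The two forms of $\Gamma$ show that $\Gamma\ge\Var\hat X-n$ and $\Gamma\ge-t^2$. A third bound
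comes from the uncertainty relation between $\hat X$ and $\hat B$, where $B=PX\bar P$. By
Eq.~(\ref{particle}), $\|\hat B\Psi\|^2\le td$. Since $[\hat B,\hat B^\dagger]\le s$, we have
\[
y\equiv\|\hat B\Psi\|+\|\hat B^\dagger\Psi\|\le\sqrt s+2\sqrt{td}.
\]
From $(\gamma-P)P=\bar P\gamma P-P(1-\gamma)P$ and the Schwarz inequality,
\[
\|X(\gamma-P)PX\|_1\le2\sqrt{td},\qquad \|X\bar P\gamma X\|_1\le\sqrt{td}.
\]
Thus both $|n-n_P|$ and $|\Tr\gamma[B,X]-s|$ are at most $3\sqrt{td}$. Furthermore,
\[
\Var\hat X\ge2y(\Var\hat X)^{1/2}-y^2\ge2|\Tr\gamma[B,X]|-y^2 .
\]
This gives $\Gamma\ge-9\sqrt{td}-4t\sqrt d-4td$. We use it when $d^{1/3}<\min(1,t)$, and the first
two bounds otherwise. The result is
\begin{equation}
\Gamma\ge-Ct\min(1,t,d^{1/3}).
\end{equation}

Split the integral in Eq.~(\ref{balance}) at radii $\ell_1\le\ell_2$. For $R<\ell_1$ use
$\Gamma\ge-Ct^{5/3}$ and $\int t^{5/3}d\mathbf z\lesssim R^5Z^{7/3}$. For $\ell_1<R<\ell_2$ use
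\[
\int t\,d^{1/3}d\mathbf z\lesssim R^4\left(\int(\rho+\rho_0)^{3/2}\right)^{2/3}\mathcal N^{1/3}
\lesssim R^4Z^{4/3}\mathcal N^{1/3}.
\]
For $R>\ell_2$ use $\Gamma\ge\Var\hat X-n$. We arrive at
\[
\mathcal E+\int_{R>\ell_2}d\omega\Var\hat X\lesssim
Z^{5/3-\delta}+\ell_1Z^{7/3}+Z^{4/3}\mathcal N^{1/3}\ln\frac{\ell_2}{\ell_1}+\frac Z{\ell_2}.
\]
The choice $\ell_1=\ell_2=Z^{-2/3}$ shows that $\mathcal E\lesssim Z^{5/3}$. Then, by
Eq.~(\ref{weak}),
\[
\mathcal N=Z-\Tr P+2\Tr P(1-\gamma)\le2(Z-\Tr P_-)+2\mathcal E/Z\lesssim Z^{1-1/117}.
\]
A second choice, $\ell_1=1/Z$ and $\ell_2=Z^{-1/2}$, now gives
\begin{equation}\label{corr}
\mathcal E+\int_{R>Z^{-1/2}}d\omega\Var\hat X\lesssim Z^{5/3-\eta},\qquad \eta=\min(\delta,1/400).
\end{equation}

\subsection{Variance with exchange and correlations}

\emph{Outer region.} Put $R_*=Z^{-1/3-\eta/2}$ and set $\mathbf y=0$ in Eq.~(\ref{FdL}). This splits
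$1/r=f+f_>$, where $f_>$ collects the balls with $R>R_*$. One has $0\le f\le r^{-1}\one(r\le2R_*)$
and $0\le f_>\le\int_{R>R_*}d\omega\,X(0)=4/(3R_*)$. The Schwarz inequality and Eq.~(\ref{corr})
give
\begin{equation}\label{outer}
\Var\hat f_>\le\frac4{3R_*}\int_{R>R_*}d\omega\Var\hat X\lesssim Z^{2-\eta/2}.
\end{equation}

\emph{Transitions that do not raise the energy.} We divide the spectrum of $h$ into windows. Let
$e_j=2^jZ$ for $0\le j\le J$, where $Z^2\le e_J<2Z^2$, and let $e_{J+1}=e_J$. The projectors
\[
\Lambda_0=\Pi_Z,\qquad \Lambda_{\pm j}=\one(e_{j-1}<\pm h\le e_j)\quad(1\le j\le J),\qquad
\Lambda_{J+1}=\one(h>e_J)
\]
sum to one, and $\sum_{j<0}\Lambda_j=P_-$. We write
\[
f=F+F_0+F^\dagger,\qquad F=\sum_{i<j}\Lambda_if\Lambda_j,\qquad F_0=\sum_j\Lambda_jf\Lambda_j .
\]
The operator $F$ moves an electron to a lower window. We show that $\hat F$ almost annihilates
$\Psi$, and that $\hat F_0$ acts on $\Psi$ almost as a constant.

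Consider a block with $i\le j$, other than $(0,0)$ and $(J+1,J+1)$. If $i+j\ge0$, put $m=j$ and
$m'=i$; then $m>0$. If $i+j<0$, put $m=i$ and $m'=j$; then $m<0$. In both cases
$\Lambda_{m'}\le\Pi_e$ with $e=e_{|m|}$. The operator $\xi_m=\Lambda_m\xi\Lambda_m$ satisfies
$\Tr|h|\xi_m\le\mathcal E$ and $\Tr\xi_m\le2\mathcal E/e$.

Cut $f$ into $O(\ln Z)$ pieces $f_k$. The piece $f_0$ is supported in $r\le R=1/Z$, and $f_k$ in
$R/2<r\le R=2^k/Z$. Then
\begin{equation}\label{fk}
\Tr f_k^2\xi_m\lesssim\frac{\mathcal E}{eR^2}.
\end{equation}
For $k=0$ this follows from the last inequality in Eq.~(\ref{b}).

Let $K=\Lambda_if_k\Lambda_j$. We factor it into $\Lambda_{m'}\one(r\le R)$ and $\Lambda_mf_k$, and
apply Eq.~(\ref{particle}) if $m>0$ or Eq.~(\ref{hole}) if $m<0$. With $c_K=\Tr K$ for $i=j<0$ and
$c_K=0$ otherwise,
\begin{equation}\label{block}
\|(\hat K-c_K)\Psi\|^2\le\min\left\{\Tr\Pi_e\one(r\le R),\,Z\right\}\Tr f_k^2\xi_m .
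\end{equation}
For $m<0$, the entry $Z$ is obtained by taking $G=K$ and, for $G'$, the projector on the range of
$K^\dagger$. The rank of this projector is at most $\Tr P_-\le Z$.

If $R\le R_e$, the minimum in Eq.~(\ref{block}) is $\lesssim eR^2Z^{1/3}\ln Z$ by
Eq.~(\ref{window}). If $R>R_e$, then $ZR\lesssim eR^2$, because $R\le4R_*\ll Z^{-1/3}$. By
Eq.~(\ref{ball}) the minimum is then $\lesssim\min\{(eR^2)^{3/2},Z\}\le eR^2Z^{1/3}$. In both cases
the factor $eR^2$ cancels against Eq.~(\ref{fk}), and
\[
\|(\hat K-c_K)\Psi\|^2\lesssim Z^{1/3}\mathcal E\ln Z\lesssim Z^{2-\eta}\ln Z .
\]

Two blocks remain. For $K=\Lambda_0f\Lambda_0$, Eq.~(\ref{window}) gives
\[
\|\hat K\|\le\Tr\Pi_Zf\lesssim R_*Z^{4/3}\ln Z=Z^{1-\eta/2}\ln Z .
\]
For $K=\Lambda_{J+1}f\Lambda_{J+1}$, the operator $\hat K$ acts only on the electrons in the top
window, of which there are at most $Z$. It is the compression of $\hat f\le V$ to their states.
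Equations (\ref{V2}) and (\ref{b}) give
$\|\hat K\Psi\|^2\lesssim Z^{1/3}\Tr\mathbf p^2\xi_{J+1}\lesssim Z^{1/3}\mathcal E$.

There are $O(\ln^3Z)$ terms in all, so
\begin{equation}\label{lower}
\|\hat F\Psi\|+\|(\hat F_0-\Tr P_-f)\Psi\|\lesssim Z^{1-\eta/4}.
\end{equation}

\emph{Transitions that raise the energy.} For the remaining part we use
\[
\|\hat F^\dagger\Psi\|^2=\|\hat F\Psi\|^2+\|F^\dagger\gamma^{1/2}\|_2^2-\|F\gamma^{1/2}\|_2^2 .
\]
Let $Y=F$ or $F^\dagger$. Each $Y\Lambda_m$ is $f\Lambda_m$ multiplied on the left by a projector.
Therefore
\[
\left|\,\|Y\gamma^{1/2}\|_2-\|YP_-\|_2\right|
\le\|Y(1-P_-)\gamma^{1/2}\|_2+\|YP_-(1-\gamma)^{1/2}\|_2
\le(\Tr f^2\Lambda_0)^{1/2}+\sum_{m\ne0}(\Tr f^2\xi_m)^{1/2}.
\]
By Eq.~(\ref{window}), $\Tr f^2\Lambda_0\lesssim Z^{4/3}\ln Z$. The same equation and
$R_e^{-2}\lesssim e$ give $\|f\Pi_e\|^2\lesssim eZ^{1/3}\ln Z$. Hence
$\Tr f^2\xi_m\lesssim Z^{1/3}\mathcal E\ln Z$ for $0<|m|\le J$. For $m=J+1$ this bound follows from
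Eq.~(\ref{b}). The right side above is thus $\lesssim Z^{1-\eta/4}$.

In addition, $\|YP_-\|_2\le\|fP_-\|_2\lesssim Z$ by Eq.~(\ref{ball}). The transitions between
occupied windows cancel in the difference of the two norms:
\[
\|F^\dagger P_-\|_2^2-\|FP_-\|_2^2=\|(1-P_-)fP_-\|_2^2 .
\]
We combine these facts with Eqs.~(\ref{outer}) and (\ref{lower}), noting that
$|\langle\hat F^\dagger\rangle|\le\|\hat F\Psi\|$ and $\|f_>P_-\|_2\lesssim Z^{5/6+\eta/2}$. The
outcome is
\begin{equation}\label{onebody}
\Var V=\|(1-P_-)r^{-1}P_-\|_2^2+O(Z^{2-\eta/4}).
\end{equation}

\emph{Removal of screening.} Take $n=\lfloor Z^{1/12}\rfloor$. Let $-e/Z^2$ be the midpoint between
the hydrogen levels $n$ and $n+1$, and put $P'=\one(h<-e)$. Here $R_e$ is of order $n^2/Z$.
Equations (\ref{window}) and (\ref{ball}) give $\Tr(P_--P')r^{-2}\lesssim Z^2n^{-1}\ln Z$.

From now on lengths are measured in units of $1/Z$. Then $h/Z^2$ differs from
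$h_{\rm H}=\mathbf p^2/2-1/r$ by $O(Z^{-2/3})$ in norm. Let $P_{\rm H}$ project on all bound states
of $h_{\rm H}$, and $P'_{\rm H}$ on the first $n$ shells. The $\nu$th shell contributes $4/\nu^2$ to
the trace of $r^{-2}$, so $\Tr(P_{\rm H}-P'_{\rm H})r^{-2}\le4/n$.

The gap above the $n$th level is of order $n^{-3}$. By the contour formula for spectral projectors,
$\Delta=P'-P'_{\rm H}$ has norm $\lesssim n^3Z^{-2/3}$, and hence rank $\lesssim n^3$. The Hardy
inequality gives $\|r^{-1}\Delta\|^2\lesssim\|\Delta(h_{\rm H}+1)\Delta\|\lesssim\|\Delta\|$.
Consequently,
\[
\|r^{-1}(P_--P_{\rm H})\|_2^2\lesssim n^{-1}\ln Z+n^6Z^{-2/3}\lesssim Z^{-1/12}\ln Z .
\]
Replacing $P_-$ by $P_{\rm H}$ changes $(1-P_-)r^{-1}P_-$ by at most
$2\|r^{-1}(P_--P_{\rm H})\|_2$ in the Hilbert--Schmidt norm.

We have proved the first result. \emph{For every state satisfying Eq.~(\ref{adm}), and in particular
for every exact ground state of the neutral atom, the variance in atomic units is}
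\begin{equation}\label{main}
\boxed{\ \mathcal D=4\kappa Z^2+O(Z^{2-\eta/4}),\qquad
\kappa=\|K_{\rm H}\|_2^2,\qquad K_{\rm H}=(1-P_{\rm H})\,r^{-1}P_{\rm H},\ }
\end{equation}
\emph{with $\eta=\min(\delta,1/400)$.} The exact and Hartree--Fock variances thus differ by
$O(Z^{2-1/1600})$. No attempt was made to optimize this exponent.

The derivation applies equally to statistical mixtures, with $\|A\Psi\|^2$ read as
$\langle A^\dagger A\rangle$. In that class the power $5/3$ in Eq.~(\ref{adm}) is sharp. To see
this, mix with equal weights two copies of a ground state, compressed by the factors
$1\pm cZ^{-1/3}$. By the virial theorem the energy rises by
$c^2Z^{-2/3}\langle T\rangle\lesssim c^2Z^{5/3}$. The variance of $V$ rises by at least
$c^2Z^{-2/3}\langle V\rangle^2\gtrsim c^2Z^2$, since
$Z\langle V\rangle\ge|E_{Z,Z}|\gtrsim Z^{7/3}$ in atomic units \cite{LS}.

\subsection{Distribution of the excitation energy}

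Now let $\Psi$ be an exact ground state. With $V$ and $W$ expressed in the rescaled coordinates, put
\[
L=\frac{H_{Z+2,Z}-E_{Z,Z}}{Z^2}=\hat h_{\rm H}+\frac{W-2V}{Z}-\frac{E_{Z,Z}}{Z^2},\qquad
\chi=(V-\langle V\rangle)\Psi .
\]
Then $\|L\Psi\|\lesssim Z^{-2/3}$ by Eq.~(\ref{apriori}), and $\|\chi\|^2\to\kappa$ by
Eq.~(\ref{main}). The spectral measure of $L$ in $\chi$ is
$(\epsilon-\mathcal C)^2w(d\epsilon)/(4Z^2)$, written in the variable $\epsilon/Z^2+O(Z^{-2/3})$.

Let $u$ belong to the continuum subspace of $h_{\rm H}$ and $v$ to the bound subspace. Then
\begin{equation}\label{vac}
\|a(u)\Psi\|\to0,\qquad \|a^\dagger(v)\Psi\|\to0 .
\end{equation}
Indeed, suppose the energies in $u$ exceed $2\tau>0$. Then
$\|a(u)\Psi\|\le\|\one(h\le\tau Z^2)u\|+\|u\|(\mathcal E/\tau Z^2)^{1/2}$, and both terms tend to
zero. Such $u$ are dense in the continuum subspace. The argument for $v$ is the same.

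Let $K$ and $K'$ be finite sums of operators $|u\rangle\langle v|$, with $u$ and $v$ as above and in
the domain of $h_{\rm H}$. By Eq.~(\ref{vac}), $\hat K^\dagger\Psi\to0$ and $\gamma\to P_{\rm H}$
weakly. Commuting $\hat K^\dagger$ to the right, we obtain
\[
\langle\hat K\Psi|\hat K'\Psi\rangle\to\Tr K^\dagger K',\qquad
\langle\hat K\Psi|\chi\rangle=\Tr\gamma[K^\dagger,r^{-1}]+o(1)\to\Tr K^\dagger K_{\rm H}.
\]
Since $\|\chi\|^2\to\|K_{\rm H}\|_2^2$, it follows that
\begin{equation}\label{approx}
\|\chi-\hat K\Psi\|\to\|K_{\rm H}-K\|_2 .
\end{equation}
The right side can be made arbitrarily small by the choice of $K$.

It remains to follow $\hat K\Psi$ in time. With $K_{\mathbf y}=[\,|\mathbf x-\mathbf y|^{-1},K]$ and
a sum over spin understood,
\[
[W,\hat K]=\int d\mathbf y\,a^\dagger(\mathbf y)\hat K_{\mathbf y}a(\mathbf y),\qquad
\frac{\|[W,\hat K]\Psi\|^2}{Z^2}\le\frac1Z\int d\mathbf y\,\rho(\mathbf y)\|K_{\mathbf y}\|_1^2 .
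\]
The Hardy inequality bounds $\|K_{\mathbf y}\|_1$ uniformly in $\mathbf y$. Approximating $u$ and
$v$ by functions of compact support shows that $\|K_{\mathbf y}\|_1\to0$ as $|\mathbf y|\to\infty$.
By Eq.~(\ref{apriori}), a fixed ball in the rescaled coordinates contains $O(Z^{1/5})$ electrons on
average. The right side therefore tends to zero. The commutator $[V,\hat K]$ is bounded uniformly
in $Z$.

The same bounds hold for $K_t=e^{-ith_{\rm H}}Ke^{ith_{\rm H}}$. Thus
$\|(L-i\partial_t)\hat K_t\Psi\|$ is uniformly bounded and tends to zero for each $t$. Integration
over time gives $\|e^{-itL}\hat K\Psi-\hat K_t\Psi\|\to0$. With Eq.~(\ref{approx}) we conclude that
\[
\langle\chi|e^{-itL}|\chi\rangle\to\Tr K_{\rm H}^\dagger e^{-ith_{\rm H}}K_{\rm H}e^{ith_{\rm H}}
=\int_0^\infty e^{-itx}S(x)\,dx,
\]
where
\begin{equation}\label{S}
S(x)=2\sum_{n:\,2n^2x>1}\ \sum_{lm}|\langle Elm|r^{-1}|nlm\rangle|^2,\qquad E=x-\frac1{2n^2}.
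\end{equation}
The continuum states are normalized on the energy scale, and $\int S\,dx=\kappa$.

By L\'evy's continuity theorem, the measure $(\epsilon-\mathcal C)^2w(d\epsilon)/(4Z^2)$ converges
weakly to $S(x)dx$ in the variable $x=\epsilon/Z^2$. The limit has no atoms, and
$\mathcal C/Z^2\to0$. This proves the second result. \emph{For any choice of exact ground states and
every $x>0$,}
\begin{equation}\label{tail}
\boxed{\ \lim_{Z\to\infty}Z^2\,\mathrm{Prob}(\epsilon>xZ^2)=4\int_x^\infty\frac{S(y)}{y^2}\,dy .\ }
\end{equation}
Asymptotically, the whole variance comes from events with energy of order $Z^2$ and probability of
order $Z^{-2}$. This confirms the explanation proposed in Refs.~\cite{KTKa,KTKb,TK}.

\section{Explicit formulas and numerical estimates}
\renewcommand{\theequation}{III.\arabic{equation}}
\setcounter{equation}{0}

The sums over $l$ and $m$ in Eq.~(\ref{S}) can be carried out exactly. Let $\varphi_E$ be the
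normalized reduced radial $s$-wave function of hydrogen. The residue, or the discontinuity, of the
closed form of the Coulomb Green's function \cite{Hostler} (see also \cite{Chibisov}) gives
\[
\sum_{lm}\psi_{Elm}(\mathbf x)\psi^*_{Elm}(\mathbf x')=
\frac{\varphi_E(r_+)\varphi_E'(r_-)-\varphi_E'(r_+)\varphi_E(r_-)}{4\pi(r_+-r_-)},\qquad
r_\pm=\frac{r+r'\pm|\mathbf x-\mathbf x'|}2,
\]
for discrete and continuous $E$ alike. On functions of $r_\pm$, the measure
$d\mathbf x\,d\mathbf x'/(rr')$ reduces to $16\pi^2(r_+-r_-)^2dr_+dr_-$ with $r_+>r_->0$. In the
product of two such kernels the denominators cancel and the integral factorizes. For different
energies, orthogonality leaves
\begin{equation}\label{M}
\sum_{lm}|\langle Elm|r^{-1}|nlm\rangle|^2=M_{nE}^2,\qquad
M_{nE}=\int_0^\infty\varphi_n\varphi_E'\,dr .
\end{equation}

Write $E=-1/(2\nu^2)$, and introduce $A_\nu=e^{-r/\nu}{}_1F_1(1-\nu;1;2r/\nu)$ and
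$B_\nu=e^{-r/\nu}{}_1F_1(-\nu;1;2r/\nu)$. The $s$-wave solution with unit slope at the origin is
$\nu(A_\nu-B_\nu)/2$, and its derivative is $(A_\nu+B_\nu)/2$. Since
$\int\varphi_n\varphi_\nu'=-\int\varphi_n'\varphi_\nu$, in this normalization
\[
\int\varphi_n\varphi_\nu'\,dr=\frac{n\nu}{2(n+\nu)}\int(A_nB_\nu-B_nA_\nu)\,dr .
\]
The integrals on the right are tabulated (Ref.~\cite{LL}, Appendix f). The normalization is restored
by $\varphi_n'(0)^2=4/n^3$ and, for $E=k^2/2$ and $\nu=-i/k$, by
$\varphi_E'(0)^2=4/(1-e^{-2\pi/k})$. In terms of the terminating series
\[
\mathcal F_{n\nu}={}_2F_1(1-n,-\nu;1;z)+{}_2F_1(-n,1-\nu;1;z),\qquad z=-\frac{4n\nu}{(n-\nu)^2},
\]
we find for two different bound shells
\begin{equation}\label{Mnn}
M_{n\nu}^2=4n\nu\,\frac{(\nu-n)^{2n+2\nu-2}}{(\nu+n)^{2n+2\nu+2}}\,\mathcal F_{n\nu}^2 .
\end{equation}
For the continuum, the function entering Eq.~(\ref{tail}) becomes
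\begin{equation}\label{Sx}
S(x)=\frac2{x^2}\sum_{n:\,2n^2x>1}\frac{|\mathcal F_{n,-i/k_n}|^2}{n^3}\,
\frac{\exp[-(4/k_n)\arctan nk_n]}{1-e^{-2\pi/k_n}},\qquad k_n=\sqrt{2x-n^{-2}} .
\end{equation}
For $n=1$ one has $|\mathcal F|=2$, and this term is the Feinberg--Migdal K-shell spectrum. A new
shell opens at each $x=1/(2n^2)$.

For $k\ge1$ we have $n|z|\le4/k$. Hence $\mathcal F$ is bounded uniformly in $n$ and tends to $2$ as
$k\to\infty$. The limiting density therefore falls off as
\begin{equation}
\frac{4S(x)}{x^2}\simeq\frac{16\sqrt2\,\zeta(3)}{\pi}\,x^{-7/2},\qquad x\to\infty .
\end{equation}
A beta--distribution has neither the shell thresholds nor this power tail.

We turn to $\kappa$. For one spin projection, the $n$th shell has
$\sum_{lm}\langle r^{-2}\rangle=2/n^2$ and $\sum_{lm}\langle r^{-1}\rangle^2=1/n^2$. Completeness
then gives
\begin{equation}\label{kappa}
\kappa=2\sum_{n\ge1}c_n=\frac{\pi^2}3-4\sum_{n\ge1}s_n,\qquad
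c_n=\frac1{n^2}-\sum_{\nu\ne n}M_{n\nu}^2=\int_0^\infty M_{nE}^2\,dE,\qquad
s_n=\sum_{\nu>n}M_{n\nu}^2 .
\end{equation}
Hydrogen-like shells without exchange would give $\pi^2/3$. The series $4\sum s_n$ is the exchange
correction.

The numbers below follow from Eq.~(\ref{Mnn}) by elementary arithmetic. For the first three shells,
$M_{n\nu}^2=\mathcal R_n(\nu)[(\nu-n)/(\nu+n)]^{2\nu}$ with
\[
\mathcal R_1=\frac{16\nu}{(\nu^2-1)^2},\qquad
\mathcal R_2=\frac{32\nu(5\nu^2-4)^2}{(\nu^2-4)^4},\qquad
\mathcal R_3=\frac{48\nu(29\nu^4-126\nu^2+81)^2}{(\nu^2-9)^6}.
\]
We sum the terms with $\nu\le8$. For $\nu\ge9$ the function $\nu^3\mathcal R_n$ decreases, the power
factor is below $e^{-4n}$, and $\sum_{\nu\ge9}\nu^{-3}<0.00693$. This gives
\[
0.0656<s_1<0.0678,\qquad 0.0272<s_2<0.0296,\qquad 0.0146<s_3<0.0178 .
\]
With $M_{12}^2=0.04390$, $M_{13}^2=0.01172$ and $M_{23}^2=0.01652$, we get $c_1>0.932$, $c_2>0.176$
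and $c_3>0.065$. All $c_n$ and $s_n$ are positive, so truncating the two series in
Eq.~(\ref{kappa}) yields
\begin{equation}
2.34<\kappa<2.87 .
\end{equation}
Exchange thus lowers the coefficient $\pi^2/3$ by between $12\%$ and $29\%$. The K shell supplies
$2c_1\approx1.87$, in agreement with Ref.~\cite{KTKa}. This is at most $80\%$ of $\kappa$, so the
other shells do not become negligible at large $Z$.

The first three $c_n$ closely follow the law $c_n\propto n^{-7/3}$. Extending it to $n\ge4$ suggests
$\kappa\approx2.6$, or $\mathcal D^{1/2}\approx88\,Z$ eV. This central value is an extrapolation and
is not part of the proved bounds. Table \ref{tab} compares it with the non-relativistic results of
Ref.~\cite{TK}. The difference decreases from $9\%$ in calcium to $6\%$ in xenon.

\begin{table}[h]
\caption{Square root of the variance in keV. The Roothaan--Hartree--Fock values are quoted from
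Ref.~\cite{TK}. The last line is the leading term of Eq.~(\ref{main}) with $\kappa=2.6$.}
\label{tab}
\begin{tabular}{|l|ccccc|}
\hline\hline
 & $_{20}$Ca & $_{32}$Ge & $_{42}$Mo & $_{48}$Cd & $_{54}$Xe\\ \hline
$\mathcal D^{1/2}_{\rm RHF}$ & 1.61 & 2.62 & 3.46 & 3.97 & 4.49\\
$2\kappa^{1/2}Z$ & 1.76 & 2.81 & 3.69 & 4.21 & 4.74\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}

The variance of the shell excitation energy in double--$\beta$ decay has been determined at large
$Z$ for the exact many-electron ground state. It is given by Eq.~(\ref{main}), with the constant
(\ref{kappa}). Exchange changes the leading coefficient by a finite fraction, while screening and
correlations enter only the remainder. The one-determinant formula of Ref.~\cite{TK}, evaluated in
the Hartree--Fock ground state, is therefore asymptotically exact. Equations (\ref{tail}) and
(\ref{Sx}) give the distribution of the excitations that produce the variance, and replace the
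fitted beta--distribution at energies of order $Z^2$. For single $\beta^-$ decay the same derivation
applies, with the factor $4$ in Eqs.~(\ref{main}) and (\ref{tail}) replaced by one.

The results are asymptotic and do not supply a numerical error bar for an individual isotope. They
do not describe the narrow core of the line, which is formed by the outer electrons. Relativistic
effects are also outside their scope; according to Ref.~\cite{TK}, these raise $\mathcal D^{1/2}$ by
about $6\%$ in germanium and $18\%$ in xenon.

\end{document}
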